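# A Counting Proof for Single-Uniprior Index Coding: One Sender and Many Senders

Claude

*Autonomous unpublished manuscript*

**Abstract.** In single-uniprior index coding, every receiver holds one message of its own and requests some of the others. Ong, Ho, and Lim determined the optimal codelength for one sender and bounded it for several senders. Their lower bounds come from algorithms that prune and append arcs in a graph. We prove these results by counting, with no change to the graph and no entropy calculation. If two message tuples have the same codeword, then no arc leaves the set of vertices where they differ. With several senders, the same is true of each piece of that set that the senders connect. The first observation gives the single-sender theorem for arbitrary message lengths. The second gives a multi-sender lower bound, also for arbitrary lengths, that implies every bound obtainable by pruning and appending and is sometimes strictly better.

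## I. Introduction

We study noiseless broadcast to receivers that already hold some of the messages, a problem known as index coding [4]. The goal is to satisfy all requests with as few transmitted bits as possible. An instance is *single-uniprior* if each receiver holds exactly one message and no two receivers hold the same one. This happens, for example, when clients exchange their data through one or more relays.

The main theorem of Ong, Ho, and Lim [1] solves this class for one sender. Draw an arc from each client to every client that wants its message. Compared with sending everything, an optimal code saves exactly one shortest message in each strongly connected component that no arc leaves. The same paper gives lower and upper bounds for several senders, and these agree when the senders share no message.

We give short, self-contained proofs of all six theorems of [1] and of their corollaries. No result of [1] is used in the proofs.

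## II. Model and Notation

Let $\mathcal V=\{1,\dots,n\}$. An instance consists of the following:

- Messages $x_i\in\{0,1\}^{q_i}$ for $i\in\mathcal V$. We write $x=(x_1,\dots,x_n)$, and $q(T)=\sum_{i\in T}q_i$ for $T\subseteq\mathcal V$.
- Senders $s=1,\dots,S$. Sender $s$ knows the messages indexed by $\mathcal M_s\subseteq\mathcal V$, and these sets cover $\mathcal V$.
- Receivers $j\in\mathcal V$. Receiver $j$ knows $x_j$ and requests some of the other messages.

**Definition 1 (Index code).** In an index code, sender $s$ broadcasts $\ell_s$ bits computed from the messages it knows. The concatenation $E(x)$ of these bits is the *codeword*. For every $x$, each receiver $j$ must recover its requests from $(E(x),x_j)$. The *codelength* is $\sum_s\ell_s$.

Encoders need not be linear. The least codelength is denoted by $\tilde\ell^*$, or by $\ell^*$ when $S=1$.

### A. Graphical representation

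We use the two graphs on $\mathcal V$ introduced in [1]–[3]. The *information-flow graph* $\mathcal G$ has an arc $i\to j$ when receiver $j$ requests $x_i$. The undirected *message graph* $\mathcal U$ has an edge $ij$ when some sender knows both $x_i$ and $x_j$. Its subgraph induced by $K$ is written $\mathcal U[K]$.

### B. Terminology

A vertex set is *closed* if no arc leaves it. A *sink* is a closed strongly connected component (SCC). As in [1], a one-vertex sink is a *leaf*, and a larger sink is a *leaf SCC*. Distinct sinks are disjoint, and a closed set that meets a sink contains it.

Every nonempty closed set contains a sink. To see this, take a minimal nonempty closed subset. The vertices reachable from any one of its members form a closed set, and hence the whole subset. So the subset is strongly connected.

Finally, the *difference set* of two message tuples is
$$\Delta(x,y)=\{i\in\mathcal V: x_i\ne y_i\}.$$

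## III. Earlier Results and Our Contributions

### A. Earlier results for one sender

Ong and Ho [2] solved the case of equal message lengths with a pruning algorithm. The algorithm was simplified in [3] and extended to unequal lengths in [1], where the lower bound passes through seven lemmas.

Comparing tuples that share a codeword is the standard confusability argument [4], [5]. Fixing some messages so that the codeword determines the rest is the idea behind the acyclic-subgraph bound [4] and the generalized independence number [6]. Our single-sender proof applies these ideas directly, and the vertices it fixes are the leaves that pruning would leave behind.

### B. Earlier results for several senders

The lower bounds in [1], [3] sort leaf SCCs into four types, prune two of the types, and append arcs to the other two. In [1], each kind of appending is justified by its own Markov-chain argument.

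For unicast instances with two senders, Thapa et al. studied message-connected cycles [7] and colorings of confusion graphs [8]. The closest work to ours is that of Kim and No [9]. Their *message-connected 0-cycles* are, for single-uniprior instances, exactly the sets we call clusters below. They show that a linear code can save a symbol if and only if such a set exists. Our bound measures how much can be saved, and it holds for nonlinear codes too.

### C. Our contributions

The step that removes most of the work is Lemma 2, a cut-and-paste argument of the kind familiar from communication complexity [10]. It replaces the classification of leaf SCCs, the algorithms, and the entropy calculations. Our codes are those of [1] with small changes, since the simplification lies in the lower bounds.

| Senders | Result | In [1] | Here | Technique |
|---|---|---|---|---|
| one | optimal codelength | Theorems 1–3 | Section IV | difference sets are closed |
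| several | lower bound | Theorems 4, 5 | Section V | so are their components |
| several | upper bound | Theorem 6 | Section VI | XORs along trees |
| several | tight cases | Corollaries 2, 3 | Section VII | comparing the bounds |

## IV. The Single-Sender Case

In each sink, choose a vertex with the shortest message and call it the *root*. Let $R$ be the set of roots.

### A. Lower bound

**Lemma 1.** For any index code, with any number of senders, $E(x)=E(y)$ implies that $\Delta(x,y)$ is closed.

*Proof.* Suppose $i\to j$ and $x_j=y_j$. Receiver $j$ sees the same data under $x$ and $y$, and it decodes message $i$ correctly in both cases. So $x_i=y_i$. ∎

**Theorem 1 (Single sender: lower bound).** $\ell^*\ge q(\mathcal V)-q(R)$.

*Proof.* There are $2^{q(\mathcal V)-q(R)}$ tuples that are zero on $R$. The difference set of any two of them is nonempty and contains no sink, so it is not closed. By Lemma 1, their codewords are all different. ∎

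### B. Upper bound

**Theorem 2 (Single sender: upper bound).** There is a linear index code of length $q(\mathcal V)-q(R)$.

*Proof.* Send $q_i$ bits for each $i\notin R$. If $i$ lies in no sink, send $x_i$. If $i$ lies in a sink with root $r$, send $x_i\oplus x_r$, with $x_r$ padded by zeros to length $q_i$.

Suppose $i\to j$. If $i$ lies in no sink, then $x_i$ was sent uncoded. Otherwise $j$ lies in the same sink as $i$. Receiver $j$ either holds $x_r$ or obtains it from $x_j\oplus x_r$, and then it obtains every message of that sink. ∎

This code uses a star where [1] uses a path. The choice of tree is studied in [11].

### C. The optimal codelength

Theorems 1 and 2 match. Writing out $q(R)$ gives the main theorem of [1].

**Theorem 3.** For every single-sender single-uniprior instance,
$$\ell^*=\sum_{k\in\mathcal V}q_k-\sum_{i\text{ a leaf}}q_i-\sum_{C\text{ a leaf SCC}}\ \min_{a\in C}q_a ,$$
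and a linear code attains this length.

For one-bit messages, this is $n$ minus the number of sinks, which is [1, Corollary 1].

## V. Several Senders: A Lower Bound

### A. Splitting a difference set

With several senders, the role of the sinks is played by the following sets.

**Definition 2.** A *cluster* is a nonempty set $K\subseteq\mathcal V$ that is closed in $\mathcal G$ and for which $\mathcal U[K]$ is connected.

**Lemma 2.** If $E(x)=E(y)$, then every connected component $K$ of $\mathcal U[\Delta(x,y)]$ is a cluster.

*Proof.* Let $z$ equal $y$ on $K$ and $x$ elsewhere. For each sender $s$, the set $\mathcal M_s\cap\Delta(x,y)$ is a clique of $\mathcal U$, so it lies inside $K$ or avoids $K$. In the first case $z$ agrees with $y$ on $\mathcal M_s$, and in the second it agrees with $x$. Sender $s$ transmits the same bits for $x$ and $y$, so it transmits those bits for $z$ as well. Hence $E(z)=E(x)$, and $K=\Delta(x,z)$ is closed by Lemma 1. ∎

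**Theorem 4 (Several senders: lower bound).** If $T\subseteq\mathcal V$ meets every cluster, then
$$\tilde\ell^*\ge q(\mathcal V)-q(T).$$

*Proof.* There are $2^{q(\mathcal V)-q(T)}$ tuples that are zero on $T$. The difference set of any two of them is nonempty and contains no cluster. By Lemma 2, their codewords are all different. ∎

### B. Recovering the bounds from pruning and appending

The multi-sender lower bounds of [1] are stated in terms of the output of an algorithm. We recall its steps only to check that Theorem 4 implies those bounds.

A *run* starts from $\mathcal G$. While the current directed graph has a leaf SCC, it picks one, say $C$, and applies one of these steps:

- **(P)** Delete all outgoing arcs of some $v\in C$.
- **(A1)** If two vertices of $C$ are joined by no path in $\mathcal U$, add an arc from some $v\in C$ to a new dummy vertex, which is isolated in $\mathcal U$.
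- **(A2)** Suppose $\emptyset\ne I\subsetneq C$, and $O$ is a nonempty set of vertices outside $C$ with at most one non-leaf. Suppose also that every vertex outside $I$ with a $\mathcal U$-edge to $I$ lies in $O$ or has a directed path to $O$. Add an arc from some $v\in I$ to the non-leaf of $O$, or to any vertex of $O$ if there is no non-leaf.

Step (P) is pruning. Steps (A1) and (A2) cover the appending of message-disconnected and degenerated leaf SCCs, respectively. The algorithms of [1] place further restrictions on the choice of step, which we do not need.

In a run, leaves stay leaves, so (P) occurs at most $n$ times. So does (A1), because its vertex $v$ never again lies in a leaf SCC. Between these steps, (A2) adds new arcs on a fixed vertex set. Every run therefore ends, in a graph $\mathcal G^\dagger$ with no leaf SCC.

**Proposition 1.** For every run, the set $T$ of vertices in $\mathcal V$ that are leaves of $\mathcal G^\dagger$ meets every cluster of the original instance.

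*Proof.* Suppose a cluster $K$ avoids $T$. Then $K$ contains no leaf at any stage. We show that $K$ stays closed throughout the run.

Only a step that adds an arc from some $v\in K$ needs checking. In that case $C\subseteq K$, since $K$ is closed before the step. As $\mathcal U[K]$ is connected, the step is not (A1). So it is (A2), and by connectedness some vertex of $K\setminus I$ has a $\mathcal U$-edge to $I$. That vertex lies in $O$ or reaches $O$, so $K$ contains a vertex of $O$. The latter is not a leaf, so it is the head of the new arc. Thus $K$ stays closed.

At the end, $K$ contains a sink of $\mathcal G^\dagger$. Every such sink is a leaf, which is a contradiction. ∎

Let $V_{\rm out}(\cdot)$ count the non-leaf vertices of a graph. Dummy vertices are leaves, so $V_{\rm out}(\mathcal G^\dagger)=n-|T|$. Step (P) lowers $V_{\rm out}$ by one, and the other steps preserve it. Theorem 4 now gives the following.

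**Corollary 1.** For one-bit messages and every run,
$$\tilde\ell^*\ge V_{\rm out}(\mathcal G^\dagger)=V_{\rm out}(\mathcal G)-\#\{\text{pruning steps}\}.$$

Maximizing over runs gives [1, Theorem 4]. Next, let $N_{\text{msg-conn}}$ be the number of leaf SCCs of $\mathcal G$ that are clusters; these are called message-connected in [1]. Algorithm 2 of [1] prunes each of them in its initialization, and then prunes once in each of its $N_{\rm iteration}$ iterations. For that run we obtain [1, Theorem 5]:
$$\tilde\ell^*\ge V_{\rm out}(\mathcal G)-N_{\text{msg-conn}}-N_{\rm iteration}.\tag{1}$$

## VI. Several Senders: An Upper Bound

We apply the spanning-tree code of [1] one bit at a time.

**Theorem 5 (Several senders: upper bound).** Let $K_1,\dots,K_p$ be clusters, with repetitions allowed, such that each vertex $i$ lies in at most $q_i$ of them. Then there is a linear index code of length $q(\mathcal V)-p$.

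*Proof.* For each $t$ and each $i\in K_t$, reserve a bit $b_{i,t}$ of $x_i$, using different bits for different $t$. Choose a spanning tree of each $\mathcal U[K_t]$. For every edge $ij$ of this tree, a sender that knows both messages transmits $b_{i,t}\oplus b_{j,t}$. All unreserved bits are sent uncoded. Each tree replaces $|K_t|$ bits by $|K_t|-1$, so the length is $q(\mathcal V)-p$.

Suppose $i\to j$ and $i\in K_t$. Then $j\in K_t$. Receiver $j$ obtains $b_{i,t}$ by adding to its own bit $b_{j,t}$ the transmissions along the tree path from $j$ to $i$. It therefore recovers every bit of $x_i$. ∎

The *connecting trees* of [1] are trees in $\mathcal U$ with closed vertex sets. They are required to be disjoint from one another, from the leaves, and from the message-connected leaf SCCs. So any $N_{\rm tree}$ connecting trees, together with those leaves and SCCs, form a family of disjoint clusters. For one-bit messages we obtain [1, Theorem 6]:
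$$\tilde\ell^*\le V_{\rm out}(\mathcal G)-N_{\text{msg-conn}}-N_{\rm tree}.\tag{2}$$

If all messages have $b$ bits, Theorems 4 and 5 give (1) and (2) with the right-hand sides multiplied by $b$.

## VII. Tight Cases and an Example

When $N_{\rm iteration}=0$, the bound (1) matches (2) taken with no connecting trees. This is [1, Corollary 2]. The case of disjoint senders follows for arbitrary message lengths.

**Corollary 2.** If the sets $\mathcal M_s$ are pairwise disjoint, then
$$\tilde\ell^*=q(\mathcal V)-\sum_C\min_{a\in C}q_a,$$
where $C$ ranges over the sinks that lie inside a single $\mathcal M_s$. A linear code attains this length.

*Proof.* Here $\mathcal U$ is a disjoint union of cliques, so the clusters are the nonempty closed sets that lie inside a single $\mathcal M_s$. Every cluster therefore contains one of the listed sinks, and each listed sink is a cluster. Apply Theorem 4 to the roots of these sinks. Apply Theorem 5 with $\min_{a\in C}q_a$ copies of each listed sink $C$. ∎

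For one-bit messages, the formula reads $V_{\rm out}(\mathcal G)-N_{\text{msg-conn}}$, which is [1, Corollary 3].

### A. An example

Theorem 4 can be strictly better than every run. Take eight one-bit messages, the arcs
$$1\leftrightarrow2,\qquad 3\leftrightarrow4,\qquad 5\leftrightarrow6,\qquad 7\leftrightarrow8,$$
and two senders with $\mathcal M_1=\{1,3,5,7,8\}$ and $\mathcal M_2=\{2,4,6,7,8\}$.

A nonempty closed set that avoids vertex 7 is a union of some of the first three pairs. No edge of $\mathcal U$ joins its odd vertices to its even ones, so it is not a cluster. Thus $\{7\}$ meets every cluster. Since $\{7,8\}$ is a cluster, Theorems 4 and 5 give $\tilde\ell^*=7$.

Now consider any run. Each pair remains a leaf SCC until a step is applied to it. Step (A1) is never available, because $\mathcal U$ is connected. Step (A2) does not apply to $\{7,8\}$, because these vertices are adjacent in $\mathcal U$ and neither reaches a vertex outside the pair. So this pair is pruned.

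Step (A2) also fails for whichever of the other three pairs is treated first. Its set $I$ would have neighbors in both remaining pairs, which forces two non-leaves into $O$. Hence every run prunes at least twice, and gives a lower bound of at most 6.

## VIII. Discussion and Future Work

Theorems 4 and 5 concern the same family of sets. The number of bits saved by an optimal code is at least the largest packing of clusters, and at most the least weight of a set that meets every cluster. With one sender, or with disjoint senders, the minimal clusters are disjoint, and so the two quantities agree.

Overlapping minimal clusters can leave a gap. In the closing example of [1], there are three sinks, and the minimal clusters are the unions of two of them. Our bounds give $4\le\tilde\ell^*\le5$, and [1] attains 4 with XORs of three bits. We do not determine the optimal codelength for arbitrary overlapping senders.
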